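\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The inverse problem for electric and magnetic charges]
{The inverse problem of the calculus of variations for
electrodynamics with electric and magnetic charges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The existence problem for a local action principle is solved for the
Maxwell--Lorentz equations of continuous, pressureless matter carrying
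electric and magnetic charge. The Lagrangian may have any order, may
contain any finite set of potentials and auxiliary fields, and need not
have any symmetry. It is shown that an action giving the physical fields
a nonzero Peierls bracket exists if and only if all species have the same
ratio of magnetic to electric charge. Otherwise the flow preserves no
nonzero local bracket along a generic solution, whether or not the Jacobi
identity is imposed. The Vlasov--Maxwell equations with monopoles are
also studied, and are shown not to be Hamiltonian for any local Poisson
bracket.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence of a variational principle for the system
\begin{subequations}\label{sys}
\begin{gather}
\p_tE=\nabla\times B-\sum_s e_sn_sv_s,\qquad
\p_tB=-\nabla\times E-\sum_s g_sn_sv_s, \label{maxwell}\\
\p_tn_s+\nabla\cdot(n_sv_s)=0, \label{cont}\\
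m_s(\p_t+v_s\cdot\nabla)(\gamma_sv_s)
 =e_s(E+v_s\times B)+g_s(B-v_s\times E), \label{lorentz}\\
\nabla\cdot E=\sum_s e_sn_s,\qquad \nabla\cdot B=\sum_s g_sn_s. \label{gauss}
\end{gather}
\end{subequations}
These are the equations of Maxwell and Lorentz for $N$ species of charged
dust. Species $s$ has density $n_s>0$, velocity $v_s$ and Lorentz factor
$\gamma_s=(1-|v_s|^2)^{-1/2}$. Its particles have mass $m_s>0$ and
electric and magnetic charges $q_s=(e_s,g_s)\neq0$. The numbers
$e_sg_r-e_rg_s$ are the \emph{Dirac pairings}. If they all vanish, a
rotation of $E$ into $B$ removes the magnetic charges, and \eqref{sys}
follows from the usual action. We prove that there is no other case in
which \eqref{sys} has a nontrivial local action principle.

The problem has to be posed with some care. One cannot insist that the
Lagrangian depend only on $E,B,n_s,v_s$, since ordinary electrodynamics
already uses potentials. If arbitrary new fields are allowed, however, any
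system can be imposed by Lagrange multipliers. The two situations are
distinguished by the Peierls bracket \cite{Pe}, the classical limit of the
commutator. For the usual action the bracket of $E$ with $B$ is nonzero.
For a multiplier action all the physical fields commute. We therefore ask:
\emph{is there a local Lagrangian, in any fields, whose Euler--Lagrange
equations imply \eqref{sys} and for which the physical fields do not all
commute?}

The search for an action for magnetic charge began with Dirac \cite{Di}.
His action for point particles attaches a string to each pole and gives
the right equations as long as no charge meets a string. Wu and Yang
\cite{WY} replaced the strings by a multivalued action. Both constructions
keep the charges away from the poles, so neither applies to overlapping
densities. Zwanziger \cite{Zw} found a local Lagrangian for the field
equations with two potentials and a preferred direction. More recently
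Aggarwal, Chakrabarti and Raman \cite{ACR} gave a local and Lorentz
invariant one, for prescribed sources, which contains additional free
fields. For a test charge in a fixed cloud of monopoles, Kupriyanov and
Szabo \cite{KS} obtained a Hamiltonian description by doubling the phase
space, and they showed that the extra variables of their model cannot be
removed by Hamiltonian reduction.

On the negative side, Rosenbaum \cite{Ros} and Rohrlich \cite{Roh} argued
in 1966 that point charges and poles have no action principle without
subsidiary conditions. For continuous matter the strongest results known
to us are those of Morrison \cite{Mo} and Heninger and Morrison \cite{HM}.
They showed that the natural bracket for the Vlasov--Maxwell equations
violates the Jacobi identity when a Dirac pairing is nonzero. Lainz,
Sard\'on and Weinstein \cite{LSW} showed that in a monopole background this
bracket need not even be twisted Poisson. It is concluded in \cite{HM}
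that the theory has neither a Hamiltonian nor a Lagrangian formulation.
The computation, however, concerns one bracket. It does not exclude a
different bracket, or an action built from different fields. The
distinction is real: the equations of a test charge are ordinary
differential equations, and so are locally Hamiltonian for some bracket
whatever the value of $\nabla\cdot B$.

Here we treat all local brackets and all local actions at once. An action
determines, along each solution, a differential operator that is preserved
by the linearized flow. Operators of this kind are the variational
bivectors of Kersten, Krasil'shchik and Verbovetsky \cite{KKV}, and they
represent the Lagrange anchors of Kazinski, Lyakhovich and Sharapov
\cite{KLS}. Their relation to the Peierls bracket is developed in
\cite{Sh}. We show that the leading symbol of such an operator satisfies
linear differential equations together with algebraic constraints. As in
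the work of Anderson and Thompson \cite{AT} and Biesecker \cite{Bi} on
variational multipliers, repeated differentiation of the constraints
reduces the problem to the rank of a matrix. It is enough to find this
rank at a single jet, a principle used for Killing tensors by Kruglikov
and Matveev \cite{KM}.

The results for dust are stated in Section 2 and illustrated in Section 3.
Section 4 treats the Vlasov--Maxwell equations. Sections 5 and 6 contain
the proofs of the two propositions on which the main theorem rests. The
appendix supplies a general fact about constrained linear differential
equations that is needed in Section 6.

\section{Main Results}

Put $z=(t,x)$, $F=(E,B)$ and $\psi=(F,n_1,v_1,\dots,n_N,v_N)$. Solving for
the time derivatives, we write \eqref{sys} as
\[
\p_t\psi=\mathcal K(\psi),\qquad \mathcal C(\psi)=0,
\]
where the second equation is \eqref{gauss}. Along a smooth solution let
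$K$ and $C$ be the linearizations of $\mathcal K$ and $\mathcal C$, and
let $\ell=\p_t-K$. A star denotes the formal adjoint. A \emph{duality
rotation} turns $(E,B)$ and all the $(e_s,g_s)$ through a common angle. It
preserves \eqref{sys} and the Dirac pairings, so we may always assume that
one chosen species has no magnetic charge.

Let $\R^l$ be the set of $l$-jets of solutions. Such a jet is determined by
its base point and by the Taylor polynomial of $\psi$ of degree $l$ in
$x$. This polynomial satisfies the linear equations \eqref{gauss} up to
degree $l-1$, and $n_s>0$, $|v_s|<1$ at the base point. Conversely, given
such a polynomial, we can add terms of degree $l+1$ to $F$ so that
\eqref{gauss} holds exactly. The Cauchy--Kovalevskaya theorem then gives a
solution, because the evolution preserves \eqref{gauss}. Thus $\R^l$ is an
open convex subset of a vector space.

\begin{defin}
A \emph{local action principle} for \eqref{sys} consists of finitely many
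fields $\varphi$ on space-time, a Lagrangian $L$, and a formula
$\psi=\Pi(\varphi)$, such that
\begin{equation}\label{action}
\p_t\Pi(\varphi)-\mathcal K(\Pi(\varphi))=A\,\mathbf E(L),\qquad
\mathcal C(\Pi(\varphi))=A'\,\mathbf E(L)
\end{equation}
identically in $\varphi$. Here $\mathbf E$ is the Euler--Lagrange operator
and $A,A'$ are matrices of total differential operators. Their
coefficients, as well as $L$ and $\Pi$, are smooth functions of $z$,
$\varphi$ and finitely many derivatives of $\varphi$, defined on an open
set of jets.
\end{defin}

Condition \eqref{action} says only that \eqref{sys} is a differential
consequence of the Euler--Lagrange equations. We assume nothing about
Lorentz invariance, gauge symmetries or the number of degrees of freedom.
At an extremal $\varphi$ let $P$ and $\pi$ be the linearizations of
$\mathbf E(L)$ and $\Pi$. Our first proposition, proved in Section 5,
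attaches a bracket to the action.

\begin{prop}\label{Pbracket}
At each extremal of a local action principle there are unique differential
operators $\J$ and $W$, with $\J$ free of $\p_t$, such that
\begin{equation}\label{divide}
\pi A^*=W\ell^*-\J .
\end{equation}
The operator $\J$ does not depend on the choice of $A$, its order is
bounded independently of the extremal, and
\begin{equation}\label{inv}
\J^*=-\J,\qquad \dot\J=K\J+\J K^*,\qquad C\J=0,
\end{equation}
where the dot differentiates the coefficients with respect to $t$. If
$P\chi=\pi^*j$, then
\begin{equation}\label{response}
\ell(\pi\chi-Wj)=\J j .
\end{equation}
\end{prop}

The equation $P\chi=\pi^*j$ describes the first-order effect of adding a
source term $-j\cdot\psi$ to $L$. By \eqref{response}, the physical fields
respond, apart from the contact term $Wj$, as in a Hamiltonian system with
Poisson operator $\J$. So $\J$ is their \emph{Peierls bracket} at equal
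times.

We call any smooth matrix differential operator in $x$ that satisfies
\eqref{inv} an \emph{invariant bracket} along $\psi$. Its coefficients are
arbitrary functions of $z$ and need not be local expressions in $\psi$.
This is what allows us to handle unknown potentials. Our second
proposition is proved in Section 6.

\begin{prop}\label{Pvanish}
Suppose that some Dirac pairing is nonzero. For every $\nu$ there are an
integer $l$ and an open dense set $\mathcal G_\nu\subset\R^l$ with the
following property. If $\psi$ is a solution on an open set and all its
$l$-jets lie in $\mathcal G_\nu$, then the only invariant bracket along
$\psi$ of order at most $\nu$ is zero.
\end{prop}

\begin{remark}\label{Rham}
A Hamiltonian flow preserves its Poisson bracket. Applied to linear
functionals, this is the second equation in \eqref{inv}. The third says
that the constraints \eqref{gauss} are Casimirs, so that the bracket is
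defined on the physical phase space. Hence, when a Dirac pairing is
nonzero, \eqref{sys} is not Hamiltonian for any Poisson bracket given by a
differential operator. Otherwise $\p_t\psi$ would vanish on a dense set of
jets.
\end{remark}

Given a local action principle, consider the $l$-jets of $\Pi(\varphi)$ at
those points where $\J\neq0$, as $\varphi$ ranges over the local extremals.
We call the action principle \emph{trivial} if for some $l$ these jets form
a nowhere dense subset of $\R^l$. A trivial action therefore either fails
to describe a generic solution or makes all the physical fields commute
along it.

\begin{theorem}\label{main}
The system \eqref{sys} has a nontrivial local action principle if and only
if $e_sg_r=e_rg_s$ for all $s$ and $r$.
\end{theorem}

\begin{proof}
If the pairings vanish, a nontrivial action is given in Example
\ref{Eusual}. Suppose that they do not, and take any local action
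principle. By Proposition \ref{Pbracket} its Peierls bracket is an
invariant bracket whose order is at most some fixed $\nu$. Let $\varphi$ be
an extremal for which the jet of $\Pi(\varphi)$ at $z$ lies in
$\mathcal G_\nu$. The same is then true near $z$, and Proposition
\ref{Pvanish} gives $\J=0$ there. So the jets at which $\J\neq0$ lie in the
complement of $\mathcal G_\nu$, which is nowhere dense.
\end{proof}

The next corollary, proved in Section 5, shows that extra variables like
those of \cite{KS} are a feature of every action. Solutions of $P\chi=0$
are called \emph{Jacobi fields}, and $\sigma$ denotes their symplectic
product.

\begin{corr}\label{Cdouble}
Suppose that some Dirac pairing is nonzero. Take a local action principle,
with $\nu$ as above, and an extremal $\varphi$ on a box $I\times O$ such
that the jets of $\Pi(\varphi)$ lie in $\mathcal G_\nu$. For every
solution $\lambda$ of $\ell^*\lambda=0$, the field $A^*\lambda$ is a Jacobi
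field that leaves the physical fields unchanged: $\pi A^*\lambda=0$. If
$\lambda$ has compact support in $x$, then for every Jacobi field $\chi$
\[
\sigma(A^*\lambda,\chi)=-\int_O\lambda\cdot\pi\chi\,dx .
\]
\end{corr}

Thus a solution of the adjoint equation that detects some physical
perturbation gives a mode which is neither physical nor pure gauge.

\section{Examples}

\begin{exam}\label{Eusual}
Suppose that the Dirac pairings vanish, so that we may take all $g_s=0$.
Let the fields be potentials $(a_0,\mathbf a)$ and particle labels
$y_s(t,x)\in\mathbf R^3$, and define $\Pi$ by
\[
E=-\p_t\mathbf a-\nabla a_0,\quad B=\nabla\times\mathbf a,\quad
n_s=\det\p_xy_s,\quad v_s=-(\p_xy_s)^{-1}\p_ty_s .
\]
The standard Lagrangian is
\[
L=\tfrac12(|E|^2-|B|^2)
 +\sum_sn_s\bigl(e_s\,\mathbf a\cdot v_s-e_sa_0-m_s/\gamma_s\bigr).
\]
The equations for $\p_tB$, $\nabla\cdot B$ and $\p_tn_s$ hold identically.
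Varying $a_0$ gives the equation for $\nabla\cdot E$. Varying $y_s$ gives
\eqref{lorentz} multiplied by an invertible matrix. The Euler--Lagrange
expression of $\mathbf a$ is $\p_tE-\nabla\times B+\sum e_sn_sv_s$. So the
only nonzero block in the $B$-row of $\pi A^*$ is $\nabla\times$, in the
$E$-column. This row is free of $\p_t$, and \eqref{divide} gives
$\J_{BE}=-\nabla\times$. Every solution locally has potentials and labels,
so the action is nontrivial.
\end{exam}

\begin{exam}
For arbitrary charges let $\varphi=(\psi,\lambda,\lambda')$,
$\Pi(\varphi)=\psi$ and
\[
L=\lambda\cdot(\p_t\psi-\mathcal K(\psi))+\lambda'\cdot\mathcal C(\psi).
\]
Here $\pi$ is the projection onto the $\psi$-components and $A$ is the
projection onto the $\lambda$-components. Therefore $\pi A^*=0$ and
$\J=0$. This shows that the word ``nontrivial'' cannot be omitted from
Theorem \ref{main}.
\end{exam}

\begin{exam}
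Let species 1 be electric and species 2 magnetic. A continuum version of
Dirac's action is obtained from Example \ref{Eusual} by adding to the field
strength a multiple of the $2$-form $y_2^1\,dy_2^2\wedge dy_2^3$, whose
differential is the particle current of species 2. This reproduces
\eqref{maxwell} and \eqref{gauss}. But species 1 is still accelerated only
by the part of the field that comes from the potentials, so \eqref{lorentz}
fails. By Theorem \ref{main}, any correction of this defect by local terms
and additional fields makes the action trivial. The same applies to any
local coupling of the Lagrangians of \cite{Zw} or \cite{ACR} to dust.
\end{exam}

\section{Invariant Brackets for the Vlasov--Maxwell Equations}

We now turn to the kinetic model of \cite{HM}, in its relativistic form.
For $k\in\mathbf C^3$ define matrices $M(k)$, $D(k)$ and $\Lambda_s(v)$ by
\begin{gather*}
M(k)F=(k\times B,\,-k\times E),\qquad D(k)F=(k\cdot E,\,k\cdot B),\\
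m_s\Lambda_s(v)F=e_s(E+v\times B)+g_s(B-v\times E),
\end{gather*}
and put $a_s(v)=(e_sv,g_sv)\in\mathbf R^6$. Scalar products are complex
bilinear, and $k^2=k\cdot k$. The \emph{symbol} of a differential operator
in $x$ is obtained by replacing $\p=\p_x$ by $k$.

With $u\in\mathbf R^3$ and $v=u/\sqrt{1+|u|^2}$, the equations for $F$ and
the distribution functions $f_s(z,u)$ are
\begin{equation}\label{vlasov}
\begin{gathered}
\p_tf_s+V_sf_s=0,\qquad V_s=v\cdot\p_x+(\Lambda_sF)\cdot\p_u,\\
\p_tF=M(\p)F-\sum_s\int a_sf_s\,du,\qquad D(\p)F=\sum_sq_s\int f_s\,du .
\end{gathered}
\end{equation}
The first of these has the linearization
\[
\p_t\delta f_s=-V_s\delta f_s-\mu_s\,\delta F,\qquad
\mu_s=(\p_uf_s)^T\Lambda_s .
\]

A \emph{local bracket} along a solution is a skew-adjoint operator of the
following form. The blocks $\J_{FF}$ and $\J_{sF}$ are differential
operators in $x$, the latter with coefficients depending also on $u$, and
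\[
(\J_{sr}\phi)(u)=(\J^0_{sr}\phi)(u)+\int\J^1_{sr}(u,u')\phi(u')\,du',
\]
where $\J^0_{sr}$ is a differential operator in $(x,u)$ and $\J^1_{sr}$ is
one in $x$. The orders are finite but arbitrary, and all coefficients are
smooth. We assume that $f_s$ and the coefficients of $\J_{sF}$ and
$\J^1_{sr}$ decrease rapidly in $u,u'$ with all their derivatives, locally
uniformly in $z$. The bracket of \cite{Mo,HM} has this form. As before,
$\J$ is \emph{invariant} if it satisfies \eqref{inv}.

Suppose that $e_1g_2\ne e_2g_1$, and fix $z$. A plane section of the ball
$|v|<1$ is \emph{good} if, for $s=1$ and for $s=2$, the six components of
$\mu_s$ are linearly independent functions on it. The good planes form an
open set. A solution is \emph{regular} at $z$ if $F(z)\neq0$ and the good
planes cover a dense subset of the ball.

\begin{theorem}\label{Tvlasov}
Let $e_1g_2\neq e_2g_1$, and let a solution of \eqref{vlasov} be regular at
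every point of an open set. Then every invariant local bracket along it
satisfies $\J_{FF}=0$ and $\J_{sF}=0$ there, for all $s$.
\end{theorem}

\begin{remark}
Regularity holds on a nonempty open set of states. Take three disjoint
spherical shells centered at $u=0$, and let $f_1$ and $f_2$ equal a
constant plus $u_i$ on the $i$th shell. If $\mu_sF'$ vanishes on a plane
through the origin, for some $F'\in\mathbf R^6$, then so does each
component of the affine function $\Lambda_s(v)F'$. This forces $F'=0$.
So all planes through the origin are good, and by compactness they remain
good under $C^1$-small changes of $f_1$ and $f_2$.

If \eqref{vlasov} were Hamiltonian for a local Poisson bracket, in the
sense of Remark \ref{Rham}, the theorem would give $\p_tF=0$ for all these
states. This is false, since regularity does not restrict $M(\p)F$. Hence
\emph{the Vlasov--Maxwell equations with a nonzero Dirac pairing are not
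Hamiltonian for any local Poisson bracket.}
\end{remark}

The proof uses some properties of the Maxwell symbol, which we verify
afterwards. Let $\mathcal N$ be the set of $(\omega,k)\in\mathbf C^4$ with
$\omega^2=k^2\neq0$, and on $\mathcal N$ put
$\W=\ker(M(k)-\omega)$.

\begin{lemma}\label{Lmax}
(i) $M$ is symmetric, $DM=0$, and $M^2+D^TD=k^2I$.

(ii) $\W$ is the range of $M(M+\omega)$. It consists of the pairs $(E,B)$
with $k\cdot E=0$ and $B=-k\times E/\omega$. The scalar product is
nondegenerate on $\W$, and for $\epsilon,\epsilon'\in\W$ and
$\xi\in\mathbf C^3$,
\[
\omega\,\epsilon'\cdot M(\xi)\epsilon=(k\cdot\xi)\,\epsilon'\cdot\epsilon .
\]

(iii) Let $\kappa(k)$ be a polynomial matrix with $\kappa D^T=0$. If
$\kappa$ annihilates $\W$ on a nonempty open subset of $\mathcal N$, then
$\kappa=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Tvlasov}]
Suppose that $\J_{FF}$ has order at most $d+1$ and that every $\J_{sF}$ has
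order at most $d$, where $d\geq-1$. Let $\kappa(k)$ and $\beta_s(u,k)$ be
the parts of their symbols of degree $d+1$ and $d$. It suffices to show
that these vanish, since we can then lower $d$. The $FF$-block of
\eqref{inv} and the constraint give, in degree $d+2$,
\begin{equation}\label{kappa}
M\kappa=\kappa M,\qquad D\kappa=0,\qquad \kappa D^T=0,
\end{equation}
the last by skew-adjointness.

Since $V_r^*=-V_r$, the $sr$-block of \eqref{inv} is
\begin{equation}\label{srblock}
\dot\J_{sr}=-V_s\J_{sr}+\J_{sr}V_r-\mu_s\J_{Fr}-\J_{sF}\mu_r^* .
\end{equation}
The last two terms have smooth kernels in $(u,u')$. So the differential
part satisfies $\dot\J^0_{sr}=-V_s\J^0_{sr}+\J^0_{sr}V_r$ by itself. Its
principal symbol in $(x,u)$ is therefore annihilated by multiplication by
$\eta\cdot(\Lambda_r-\Lambda_s)F$, where $\eta$ is dual to $u$. If
$e_sg_r\neq e_rg_s$ and $F\neq0$, then $(\Lambda_r-\Lambda_s)F$ is a
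nonzero affine function of $v$. Hence $\J^0_{sr}=0$ for such pairs.

In the integral part of \eqref{srblock}, the first two terms raise the
order in $x$ by one and multiply the leading symbol by $(v'-v)\cdot k$.
The last two terms have order at most $d$. It follows that $\J^1_{sr}$ has
order at most $d-1$. The terms of degree $d$ then show that
\begin{equation}\label{recip}
\beta_s(u,k)\,\mu_r(u')^T=\mu_s(u)\,\beta_r(u',-k)^T
\quad\text{whenever }v\cdot k=v'\cdot k .
\end{equation}

Next multiply the $sF$-block of \eqref{inv},
\[
\dot\J_{sF}=-V_s\J_{sF}-\mu_s\J_{FF}-\J_{sF}M(\p)-\sum_r\J_{sr}a_r^T,
\]
on the right by the $6\times3$ matrix $\iota_s$ with blocks $-g_sI$ and
$e_sI$. Since $a_r^T\iota_s=(e_sg_r-e_rg_s)v^T$, the only terms that
survive in the sum have $\J^0_{sr}=0$, and so have order at most $d-1$. In
degree $d+1$ we obtain
\begin{equation}\label{half}
\bigl[\beta_s\,(M+v\cdot k)+\mu_s\kappa\bigr]\iota_s=0 .
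\end{equation}

The rest of the argument takes place at one point $z$. Let
$v\cdot k+\omega=0$ be a good plane, with $\omega$ and $k$ real. Apply
\eqref{recip} with $r=1$ at six points $u'$ of the plane where the rows
$\mu_1(u')$ are independent. This gives a matrix $\Theta$, depending only
on $(\omega,k)$, such that $\beta_s=\mu_s\Theta$ on the plane for every
$s$. As the plane is good, \eqref{half} yields
$[\Theta(M-\omega)+\kappa]\iota_s=0$ for $s=1,2$. The matrix
$(\iota_1,\iota_2)$ is invertible, so $\Theta(M-\omega)+\kappa=0$.
Therefore
\begin{equation}\label{whole}
\beta_s\,(M+v\cdot k)+\mu_s\kappa=0
\end{equation}
for all $s$. For $v$ on a good plane this holds for an open set of real
$k$, and hence for all $k\in\mathbf C^3$. By regularity it holds for all
$v$.

Assume $g_1=0$, and choose $v_0\neq0$ at which $\p_uf_1\neq0$. The conic
$k^2=(v_0\cdot k)^2$ is irreducible and has no real points. So it contains
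a point $k_0$ with $v_0\cdot k_0\neq0$ and $k_0\cdot\p_uf_1\neq0$, and the
real and imaginary parts of $k_0$ are independent. Let
$(\omega,k)\in\mathcal N$ be close to $(-v_0\cdot k_0,k_0)$. The real
solutions of $v\cdot k+\omega=0$ form a line which passes close to $v_0$
and misses the origin. Let $\epsilon\in\W$, and write
$\kappa\epsilon=(E',B')$, which lies in $\W$ by \eqref{kappa}. On the line,
Lemma \ref{Lmax}(ii) gives $E'+v\times B'=-(v\cdot E')k/\omega$, and then
\eqref{whole} gives
\[
(k\cdot\p_uf_1)\,(v\cdot E')=0 .
\]
Thus $E'$ is orthogonal to $k$ and to the real plane spanned by the line.
The complexification of this plane does not contain $k$. If it did, then
$k$, being orthogonal to the direction of the line, would be a multiple of
a real vector. So $E'=0$ and $\kappa\epsilon=0$. Lemma \ref{Lmax}(iii)
gives $\kappa=0$. Finally, for $v\neq0$ the matrix $M+v\cdot k$ is
invertible for generic $k$, so \eqref{whole} gives $\beta_s=0$.
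\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmax}]
Part (i) follows from $k\times(k\times E)=(k\cdot E)k-k^2E$. It implies
$M^3=k^2M$. So on $\mathcal N$ the matrix $M$ is diagonalizable, with
mutually orthogonal eigenspaces for the eigenvalues $0$ and $\pm\omega$.
This and the definition of $M$ give (ii), except for the last formula. For
that, polarize $M^2+D^TD=k^2I$ and use $D\W=0$. In (iii) we have
$\kappa M^2+\omega\kappa M=0$ for a local branch $\omega$ of $\sqrt{k^2}$.
This branch is not rational, so $\kappa M=0$. Then
$k^2\kappa=\kappa(M^2+D^TD)=0$.
\end{proof}

\section{The Peierls Bracket of a Local Action Principle}

We return to \eqref{sys}. The operators $\ell=\p_t-K$ and
$\ell^*=-\p_t-K^*$ have degree one in $\p_t$, with leading coefficient
$\pm I$. Multiplying a nonzero operator by either of them, on either side,
therefore raises its degree in $\p_t$ by one. In particular, such a product
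is never free of $\p_t$.

\begin{proof}[Proof of Proposition \ref{Pbracket}]
Division by $\ell^*$ gives the unique decomposition \eqref{divide}. Since
$K$ has order one, the order of $\J$ is at most that of $\pi A^*$.

The linearization of an Euler--Lagrange operator is self-adjoint, and
$\mathbf E(L)$ vanishes at an extremal. Linearizing \eqref{action}, we get
\begin{equation}\label{lin}
P^*=P,\qquad \ell\pi=AP,\qquad C\pi=A'P,\qquad PA^*=\pi^*\ell^* .
\end{equation}
Hence $\ell\pi A^*=APA^*=A\pi^*\ell^*$. Substituting \eqref{divide} gives
\[
\dot\J-K\J-\J K^*=\ell\J+\J\ell^*=(\ell W-A\pi^*+\J)\,\ell^* .
\]
The left side is free of $\p_t$, so both sides vanish, and
\begin{equation}\label{Api}
A\pi^*=\ell W+\J .
\end{equation}
Comparing this with the adjoint of \eqref{divide}, we find
$\J+\J^*=\ell(W^*-W)$, and again both sides vanish. In the same way
$C\J=(CW-A'\pi^*)\ell^*$ shows that $C\J=0$. This proves \eqref{inv}.

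If $P\chi=\pi^*j$, then $\ell\pi\chi=A\pi^*j$, and \eqref{response} follows
from \eqref{Api}. Finally, the difference $A_1$ of two choices of $A$
satisfies $A_1P=0$. Then $\ell\pi A_1^*=APA_1^*=0$, so $\pi A_1^*=0$.
\end{proof}

Let $\chi_1,\chi_2$ be Jacobi fields on $I\times O$, with $\chi_1$
compactly supported in $x$. By Green's formula, their symplectic product is
\[
\sigma(\chi_1,\chi_2)=\int P(\vartheta\chi_1)\cdot\chi_2\,dt\,dx,
\]
where $\vartheta(t)$ is any smooth function equal to $0$ near the beginning
of $I$ and to $1$ near its end.

\begin{proof}[Proof of Corollary \ref{Cdouble}]
By Proposition \ref{Pvanish} we have $\J=0$, so $\pi A^*=W\ell^*$. Together
with $PA^*=\pi^*\ell^*$, this proves the first assertion. For the second,
note that $\vartheta A^*\lambda-A^*(\vartheta\lambda)$ has compact support.
Therefore
\[
\sigma(A^*\lambda,\chi)=\int\pi^*\ell^*(\vartheta\lambda)\cdot\chi\,dt\,dx
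=-\int\dot\vartheta\,\lambda\cdot\pi\chi\,dt\,dx .
\]
The integral of $\lambda\cdot\pi\chi$ over $O$ is independent of $t$,
because $\ell^*\lambda=0$ and $\ell\pi\chi=0$.
\end{proof}

\section{Algebraic and Differential Conditions on an Invariant Bracket}

In this section we prove Proposition \ref{Pvanish}. We first derive the
equations for the leading symbols of an invariant bracket. We then show
that the symbols belonging to the dust vanish, and after that those
belonging to the field. The matrices $M$, $D$, $\Lambda_s$ and the vectors
$a_s$ are those of Section 4, evaluated at $v=v_s$.

When a single species is under discussion we drop its index and assume
$g=0$. Put $S_{ij}=\p_jv_i$, $\theta=\tr S$ and
$\hat\Lambda=\gamma^{-1}(I-vv^T)\Lambda$. Then \eqref{lorentz} reads
$\p_tv+Sv=\hat\Lambda F$, and $K$ has the blocks
\begin{equation}\label{blocks}
\begin{gathered}
K_{FF}=M(\p),\qquad K_{Fn}=-a,\qquad K_{vF}=\hat\Lambda,\\
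K_{nn}=-v\cdot\p-\theta,\qquad K_{nv}=-n\p^T-(\nabla n)^T,\qquad
K_{vv}=-v\cdot\p+Z,
\end{gathered}
\end{equation}
where $Z=-S+\p(\hat\Lambda F)/\p v$. The only other nonzero block is
$K_{Fv}$, which has order zero.

Set $\delta_n=1$ and $\delta_v=\delta_F=0$. We say that $\J$ has
\emph{weight at most $d$} if $\J_{FF}$ has order at most $d+1$ and every
other block $\J_{bb'}$ has order at most $d+\delta_b+\delta_{b'}$. Let
$\kappa$ and $\beta_{bb'}$ be the homogeneous parts of the symbols of these
degrees. A polynomial of negative degree is zero. For each species we
introduce
\begin{gather*}
Q=k^2-(v\cdot k)^2,\qquad \hat k=k-(v\cdot k)v,\qquad
c=\frac eQ\,(\hat k,\ v\times k),\\
\Sigma=\begin{pmatrix}-\beta_{nn}&\beta_{nv}\\-\beta_{vn}&\beta_{vv}\end{pmatrix},
\qquad
G=\begin{pmatrix}-\theta&-nk^T\\ \hat\Lambda c&Z\end{pmatrix}.
\end{gather*}
The vector $c$ represents the Coulomb field of a moving charge. A direct
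computation gives
\begin{equation}\label{coulomb}
(M+v\cdot k)c=a,\qquad Dc=q,\qquad
\hat\Lambda c=\frac{e^2}{m\gamma^3Q}\,\hat k .
\end{equation}

\begin{lemma}\label{Lsymbol}
Let $\J$ be an invariant bracket of weight at most $d$ on an open set where
the velocities $v_s$ are pairwise distinct. Then \eqref{kappa} holds, and
$\beta_{bb'}=0$ when $b$ and $b'$ belong to different species. For each
species,
\begin{gather}
\beta_{Fn}=c\,\beta_{nn},\qquad
\beta_{Fv}=c\,\beta_{nv}-Q^{-1}(M-v\cdot k)\kappa\hat\Lambda^T,\label{mixed1}\\
\beta_{nF}=-\beta_{nn}c^T,\qquad
\beta_{vF}=-\beta_{vn}c^T+Q^{-1}\hat\Lambda\kappa(M-v\cdot k),\label{mixed2}\\
\mathcal T\Sigma=G\Sigma+\Sigma G^T+\theta\Sigma,\qquad
\mathcal T=\p_t+v\cdot\p_x-(S^Tk)\cdot\p_k .\label{transport}
\end{gather}
If $\Sigma=0$ for every species, then for $(\omega,k)\in\mathcal N$ and
constant $\epsilon\in\W$,
\begin{equation}\label{ray}
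(\omega\p_t-k\cdot\p_x)\,\kappa\epsilon=0,\qquad
\hat\Lambda\kappa\epsilon=(\omega+v\cdot k)\,\beta_{vF}\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
As in Section 4, the terms of degree $d+2$ in the $FF$-block of \eqref{inv}
and in the constraint give \eqref{kappa}. Let $b$ and $b'$ belong to
species $s\neq r$. The terms of degree $d+\delta_b+\delta_{b'}+1$ in the
$bb'$-block give $\bigl((v_r-v_s)\cdot k\bigr)\beta_{bb'}=0$, so
$\beta_{bb'}=0$.

Now let $b$ be $n$ or $v$. In degree $d+\delta_b+1$, the $Fb$-block and the
constraint give
\begin{gather*}
(M+v\cdot k)\beta_{Fn}=a\beta_{nn},\qquad
(M+v\cdot k)\beta_{Fv}=a\beta_{nv}-\kappa\hat\Lambda^T,\\
D\beta_{Fb}=q\beta_{nb}.
\end{gather*}
By \eqref{coulomb}, the columns of $\beta_{Fb}-c\beta_{nb}$ lie in $\ker D$.
On this space $(M-v\cdot k)(M+v\cdot k)=Q$, by Lemma \ref{Lmax}(i). This
proves \eqref{mixed1}. Equation \eqref{mixed2} follows from
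$\beta_{bb'}(k)=-\beta_{b'b}(-k)^T$ and $\kappa(k)=-\kappa(-k)^T$.

For $b,b'$ in the same species, the symbol of
$\dot\J_{bb'}+[v\cdot\p,\J_{bb'}]$ in degree $d+\delta_b+\delta_{b'}$ is
$\mathcal T\beta_{bb'}$. We have $K_{nn}^*=v\cdot\p$,
$K_{nv}^*=n\p$ and $K_{vv}^*=v\cdot\p+\theta+Z^T$. In that degree,
therefore,
\begin{align*}
\mathcal T\beta_{nn}&=-\theta\beta_{nn}-nk^T\beta_{vn}+n\beta_{nv}k,\\
\mathcal T\beta_{vn}&=Z\beta_{vn}+n\beta_{vv}k+\hat\Lambda\beta_{Fn},\\
\mathcal T\beta_{nv}&=\beta_{nv}Z^T-nk^T\beta_{vv}+\beta_{nF}\hat\Lambda^T,\\
\mathcal T\beta_{vv}&=Z\beta_{vv}+\beta_{vv}(Z^T+\theta)
 +\hat\Lambda\beta_{Fv}+\beta_{vF}\hat\Lambda^T .
\end{align*}
Substitute \eqref{mixed1} and \eqref{mixed2}. The two terms containing
$\kappa$ cancel because $M\kappa=\kappa M$, and we obtain
\eqref{transport}.

Finally suppose that every $\Sigma$ vanishes. Then $\beta_{Fn}$ and
$\beta_{nF}$ vanish, and \eqref{mixed2} gives
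$\beta_{vF}(M+v\cdot k)=\hat\Lambda\kappa$. This is the second equation of
\eqref{ray}. In degree $d+1$ the $FF$-block now reads
\[
\p_t\kappa=M(\p_x)\kappa+M\kappa'-\kappa'M,
\]
where $\kappa'$ is the part of degree $d$ of the symbol of $\J_{FF}$. Apply
this to $\epsilon$ and take the product with $\epsilon'\in\W$. The terms in
$\kappa'$ cancel. Since $\kappa\epsilon\in\W$, Lemma \ref{Lmax}(ii) gives
the first equation of \eqref{ray}.
\end{proof}

Equation \eqref{transport} is an ordinary differential equation along the
flow lines, of the kind familiar from short-wave stability theory
\cite{LH}. Its right side has a pole on $Q=0$, whereas $\Sigma$ is a
polynomial. This is the source of the algebraic constraints.

\begin{lemma}\label{Ldust}
Suppose that a given species has a nonzero Dirac pairing with some other
species. For each $d$ there is a nonzero analytic function on some $\R^l$
such that, along any solution of \eqref{sys}, every polynomial solution
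$\Sigma$ of \eqref{transport} with the degrees above vanishes wherever this
function does not.
\end{lemma}

\begin{proof}
Number the species so that the given one is the first, $g_1=0$ and
$g_2\neq0$. The matrices $\Sigma$ with the prescribed degrees form a
finite-dimensional space $\mathcal P$. The coefficient of $k_1^2$ in $Q$
is positive, so we can divide by $Q$ with remainder as a polynomial in
$k_1$. Separating quotient and remainder turns \eqref{transport} into
\begin{equation}\label{constrained}
(\p_t+v\cdot\p_x)\Sigma=\mathcal A\Sigma,\qquad \Phi_0\Sigma=0,
\end{equation}
where $\mathcal A$ and $\Phi_0$ are linear maps on $\mathcal P$ that depend
analytically on the $1$-jet of $\psi$. Differentiating the constraint gives
$\Phi_i\Sigma=0$ for all $i$, where
\[
\Phi_{i+1}=(\p_t+v\cdot\p_x)\Phi_i+\Phi_i\mathcal A
\]
is analytic on $\R^{i+1}$. It is enough to find one formal power series
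solution of \eqref{sys} for which the $\Phi_i$ have no common kernel at the
origin. A suitable minor of finitely many $\Phi_i$ is then the required
function.

We look for a formal solution with $v=0$ on the $t$-axis and $n(0)=1$. The
common kernel then consists of the initial values of the formal solutions
$\Sigma(t)\in\mathcal P$ of \eqref{transport} along the axis. Put
$\varepsilon=e/m$, and let $[w]$ be the matrix of $w\times\,$. On the axis
$Q=k^2$, $\hat\Lambda c=e\varepsilon k/k^2$ and $Z=-S-\varepsilon[B]$.
Define $Y(t)$ by $\dot Y=SY$ and $Y(0)=I$, and set
\begin{equation}\label{HOmega}
H=(Y^TY)^{-1},\qquad \Omega=Y^T(S-S^T+\varepsilon[B])Y .
\end{equation}
Thus $H$ is positive definite, $\Omega$ is skew-symmetric, and
$n=\sqrt{\det H}$. Substitute
\[
k=Y^{-T}p,\qquad \Sigma=(\det Y)\,U\tilde\Sigma U^T,\qquad
U=\begin{pmatrix}n&0\\0&Y^{-T}\end{pmatrix}.
\]
Then $\mathcal T$ becomes the derivative at fixed $p$, and
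\eqref{transport} becomes
\begin{equation}\label{comoving}
\frac{d\tilde\Sigma}{dt}=\Gamma\tilde\Sigma+\tilde\Sigma\Gamma^T,\qquad
\Gamma=U^{-1}(GU-\dot U)
=\begin{pmatrix}0&-p^TH\\ \dfrac{\rho\,p}{p^THp}&-\Omega H\end{pmatrix},
\end{equation}
where $\rho=e\varepsilon\sqrt{\det H}$. Division by $p^THp$ puts
\eqref{comoving} in the form treated in Proposition \ref{Papp}, with
parameter $w=(H,\Omega)$.

We check the hypothesis of that proposition. Let
$\mathcal P_0\subset\mathcal P$ be a subspace such that
$\Gamma\tilde\Sigma+\tilde\Sigma\Gamma^T$ is polynomial and lies in
$\mathcal P_0$ for all $H$, all $\Omega$ and all
\[
\tilde\Sigma=\begin{pmatrix}b&\eta^T\\ \xi&\Delta\end{pmatrix}\in\mathcal P_0 .
\]
The absence of a pole means that $p^THp$ divides $b$ and $p\eta^T+\xi p^T$.
This holds for every $H$, so both expressions vanish. Hence, at each real
$p\neq0$, every element of $\mathcal P_0$ satisfies
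\begin{equation}\label{parallel}
b=0,\qquad \xi=-\eta=\alpha p\quad\text{for some number }\alpha .
\end{equation}
The entries of $\Gamma\tilde\Sigma+\tilde\Sigma\Gamma^T$ corresponding to
$\xi$ and $\eta$ are
\[
\xi'=-(\alpha\Omega+\Delta)Hp,\qquad \eta'=(\alpha\Omega-\Delta^T)Hp,
\]
and these too must be opposite multiples of $p$. As $\Omega$ varies,
$\Omega Hp$ fills a plane, so $\alpha=0$. As $H$ varies, $Hp$ fills an open
set. So the ranges of $\Delta$ and $\Delta^T$ lie in the line spanned by
$p$, that is, $\Delta=\tau pp^T$. Now $\xi'=\eta'=-\tau(p^THp)p$, which
forces $\tau=0$. Thus $\mathcal P_0=0$.

By Proposition \ref{Papp}, equation \eqref{comoving} has no nonzero formal
solution in $\mathcal P$ for a dense set of polynomial curves
$(H(t),\Omega(t))$ of large degree with $H(0)=I$. By the next lemma, one of
these curves comes from a formal solution of \eqref{sys}.
\end{proof}

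\begin{lemma}\label{Lrealize}
Let $g_1=0$ and $g_2\neq0$. Among the $2$-jets at $t=0$ of curves
$(H,\Omega)$ with $H(0)=I$ there is a nonempty open set with the following
property. Every formal curve with such a $2$-jet arises through
\eqref{HOmega} from a formal solution of \eqref{sys} with $v_1=0$ on the
$t$-axis and $n_1(0)=1$.
\end{lemma}

\begin{proof}
We expand in powers of $x$, with coefficients in $\mathbf R[[t]]$. A
superscript $(j)$ denotes the part of degree $j$. Put
$\varepsilon=e_1/m_1$, $h=H^{-1}$ and $\theta=\frac12\tr(H\dot h)$.

On the axis let $E=0$ and $n_1=\sqrt{\det H}$. Let $n_s=1$ for $s\geq2$, and
let $v_s$ be a nonzero constant of norm less than one for $s\geq3$. Choose
$B(t)$ with a fixed direction and with
\begin{equation}\label{Bnorm}
\tfrac12\varepsilon^2|B|^2=\varepsilon\sum_se_sn_s-\dot\theta
-\tfrac14\tr\bigl[((\dot h+\Omega)H)^2\bigr].
\end{equation}
This is possible if the right side is positive at $t=0$. Solve
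\[
\dot Y=\tfrac12Y^{-T}(\dot h+\Omega)-\tfrac12\varepsilon[B]Y,\qquad Y(0)=I,
\]
and put $S=\dot YY^{-1}$ and $v_1^{(1)}=Sx$. The symmetric and skew parts of
$Y^T\dot Y$ show that \eqref{HOmega} holds. Also $\tr S=\theta$, so the
first species satisfies \eqref{cont} on the axis. Define the matrix
$\nabla E$ on the axis by
\[
\ddot Y=\varepsilon(\nabla E)Y-\varepsilon[B]\dot Y .
\]
This is \eqref{lorentz} for the first species in degree one. Taking a trace
gives
\[
\varepsilon\nabla\cdot E=\dot\theta
+\tr\bigl[(S+\tfrac12\varepsilon[B])^2\bigr]+\tfrac12\varepsilon^2|B|^2,
\]
so the electric Gauss law holds on the axis by \eqref{Bnorm}.
Differentiating $\Omega=Y^T\dot Y-\dot Y^TY+\varepsilon Y^T[B]Y$ gives
$\dot\Omega=\varepsilon Y^T[\dot B+\nabla\times E]Y$. Hence the equation
for $\p_tB$ holds on the axis exactly when
\begin{equation}\label{kelvin}
\dot\Omega=-\varepsilon\,Y^T\Bigl[\sum_{s\geq2}g_sn_sv_s\Bigr]Y .
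\end{equation}
Since $g_2\neq0$, we can use \eqref{kelvin} to define $v_2(t)$. We need
$0<|v_2(0)|<1$, which is a nonempty open condition on $\dot\Omega(0)$. The
right side of \eqref{Bnorm} is positive at $t=0$ if $\tr\ddot h(0)$ is
sufficiently negative. These two conditions define the open set of
$2$-jets. We choose $B^{(1)}$ with the curl and divergence required by the
two remaining Maxwell equations on the axis.

We have now reached the case $j=1$ of the following statement. The fields
$F$ and $v_1$ are defined up to degree $j$, and the others up to degree
$j-1$. Maxwell's equations and \eqref{cont} for the first species hold up
to degree $j-1$. Equation \eqref{lorentz} for the first species holds up
to degree $j$. The equations of the other species hold up to degree $j-2$.

We pass from $j$ to $j+1$. For $s\geq2$, the equations in degree $j-1$
prescribe $v_s^{(0)}\cdot\nabla v_s^{(j)}$ and then
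$v_s^{(0)}\cdot\nabla n_s^{(j)}$. They can be solved because
$v_s(0)\neq0$. The currents are now known up to degree $j$, since
$v_1^{(0)}=0$. Maxwell's equations in degree $j$ prescribe the curls and
divergences of $E^{(j+1)}$ and $B^{(j+1)}$. The prescribed curls are
divergence-free by \eqref{cont} and \eqref{gauss} in degree $j-1$. So there
is a solution
\[
F^{(j+1)}=F_*+\bigl(e_1\nabla\mathcal I\,n_1^{(j)},\,0\bigr),
\]
where $F_*$ is known and $\mathcal I$ is a fixed right inverse of the
Laplacian on homogeneous polynomials. Substitute this into the equations of
the first species, \eqref{cont} in degree $j$ and \eqref{lorentz} in degree
$j+1$. They become ordinary differential equations in normal form for
$n_1^{(j)}$ and $v_1^{(j+1)}$, and any formal solution completes the step.
\end{proof}

\begin{remark}
Equation \eqref{kelvin} is the only place in this section where the Dirac
pairing is used. Up to a constant factor, the usual bracket has $b=0$,
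$\xi=-\eta=p$ and $\Delta=-\Omega$. This solves \eqref{comoving} exactly
when $\dot\Omega=0$, which is Kelvin's circulation theorem for a charged
fluid. A magnetic current violates that theorem, and it allows $\Omega(t)$
to be prescribed freely.
\end{remark}

It remains to deal with $\kappa$. We use complex light rays along which the
function $\omega+v\cdot k$ has a double zero.

\begin{lemma}\label{Lfield}
There is a nonzero analytic function on $\R^2$ such that, in the situation
of Lemma \ref{Lsymbol} with every $\Sigma$ equal to zero, $\kappa$ vanishes
wherever this function does not.
\end{lemma}

\begin{proof}
We work with the first species. Let $X=\omega\p_t-k\cdot\p_x$, a vector
field with constant coefficients. At a point $z_0$, put
$\omega=-v(z_0)\cdot k$ and consider the three forms in $k$
\begin{equation}\label{forms}
Q,\qquad k\cdot Xv,\qquad (v\cdot k)\,(k\cdot X^2v)\,\det(k,v,Xv).
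\end{equation}
Their resultant is an analytic function on $\R^2$.

To see that it is not zero, take initial data with $F(0)=0$ and
\[
v=(x_2,\ x_1,\ \tfrac12+\tfrac12\tau x_3^2).
\]
At the origin $\p_tv=0$ and $Xv=-(k_2,k_1,0)$. The first two forms are
$k_1^2+k_2^2+\frac34k_3^2$ and $-2k_1k_2$. At their four common zeros,
$v\cdot k=\frac12k_3$ and $\det(k,v,Xv)=\pm\frac12(k_1^2-k_2^2)$ do not
vanish. The parameter $\tau$ adds $\frac12\tau(x_3-\frac12t)^2$ to the third
component of the $2$-jet of $v$, and so adds $\frac9{16}\tau k_3^3$ to
$k\cdot X^2v$. Hence the forms \eqref{forms} have no common zero for all but
finitely many $\tau$.

Now suppose that the resultant is nonzero at $z_0$. Let $k_0\neq0$ be a
common zero of the first two forms, so that the third does not vanish at
$k_0$. Let $\omega(k)$ be the branch of $\sqrt{k^2}$ near $k_0$ with
$\omega(k_0)=-v(z_0)\cdot k_0$. Let $\epsilon(k)$ be a column of
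$M(M+\omega)$, and write $\kappa\epsilon=(E',B')\in\W$. We have
$v^T\hat\Lambda\kappa\epsilon=(e/m\gamma^3)\,v\cdot E'$. So \eqref{ray} and
Lemma \ref{Lmax}(ii) give
\begin{equation}\label{glance}
XE'=0,\qquad k\cdot E'=0,\qquad v\cdot E'=(\omega+v\cdot k)\,\zeta
\end{equation}
for a function $\zeta$ that is smooth in $z$ and analytic in $k$.

Take Taylor series at $(z_0,k_0)$ in the formal coordinates
\[
\varrho=(t-t_0)/\omega(k),\qquad y=(x-x_0+\varrho k,\ k-k_0).
\]
Then $X=\p/\p\varrho$, so the series of $E'$ depends only on $y$. Suppose
that it is nonzero, and let $E_*(y)$ be its homogeneous part of lowest
degree $i$. At $y=0$,
\[
\omega+v\cdot k=\tfrac12(k_0\cdot X^2v)\,\varrho^2+O(\varrho^3)
\]
is a nonzero series. By \eqref{glance}, $\zeta$ therefore has no terms of
degree less than $i$ in $y$. The terms of degree $i$ show that
$v|_{y=0}\cdot E_*$ is divisible by $\varrho^2$, and that $k_0\cdot E_*=0$.
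So $E_*$ is orthogonal to $k_0$, $v(z_0)$ and $Xv(z_0)$. These vectors are
independent, and we have a contradiction.

Thus the series of $E'$ vanishes. As $E'(z_0,k)$ is analytic in $k$, the
matrix $\kappa(z_0,k)$ annihilates $\W$ for $k$ near $k_0$. Lemma
\ref{Lmax}(iii) gives $\kappa=0$ at $z_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pvanish}]
The vectors $q_s$ are nonzero and not all parallel. So every species has a
nonzero pairing with some other one. Let $\mathcal G_\nu$ be the set of
jets at which the $v_s$ are pairwise distinct, the function of Lemma
\ref{Lfield} is nonzero, and the functions of Lemma \ref{Ldust} are nonzero
for all species and all $d$ with $-2\leq d\leq\nu$. This is an open dense
subset of some $\R^l$, because $\R^l$ is connected.

An invariant bracket of order at most $\nu$ has weight at most $\nu$.
Suppose that it has weight at most $d$, where $-2\le d\le\nu$. By Lemmas
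\ref{Lsymbol} and \ref{Ldust}, all the symbols $\beta_{bb'}$ between dust
variables vanish. By Lemma \ref{Lfield}, $\kappa=0$. The remaining symbols
vanish by \eqref{mixed1} and \eqref{mixed2}. So the weight is at most
$d-1$. Repeating this, we reach weight $-3$, which means that $\J=0$.
\end{proof}

\section{Concluding Remarks}

Our results concern smooth, overlapping distributions of charge, and
Lagrangians and brackets of finite order. They do not conflict with the
actions of \cite{Di,WY} for point particles that avoid one another. Nor do
they apply to nonlocal actions, or to gauge theories in which monopoles are
solitons and \eqref{sys} is at best an approximation. For the kinetic model
we have proved a statement about brackets only. It applies to a kinetic
action whenever the Peierls bracket of that action is local in the sense of
Section 4.

We expect Theorem \ref{main} to hold also for fluids with pressure, but we
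have not proved this. In that case \eqref{transport} splits into separate
equations for sound waves and for vorticity, and the proof of Lemma
\ref{Ldust} would have to be replaced.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}\setcounter{equation}{0}

The following proposition completes the proof of Lemma \ref{Ldust}. It is a
linear version of Sussmann's theorem on universal inputs \cite{Su}, and we
include a proof of the form that we need.

\begin{prop}\label{Papp}
Let $\mathcal A(w)$ and $\Phi(w)$ be matrices depending analytically on a
parameter $w$ in an open convex set, and fix $w_0$ in this set. Suppose
that no nonzero subspace is invariant under every $\mathcal A(w)$ and
annihilated by every $\Phi(w)$. Then for all large $j$, and for a dense set
of polynomial curves $w(t)$ of degree at most $j$ with $w(0)=w_0$, the
system
\begin{equation}\label{control}
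\dot y=\mathcal A(w(t))\,y,\qquad \Phi(w(t))\,y=0
\end{equation}
has no nonzero formal power series solution.
\end{prop}

\begin{proof}
For a piecewise constant curve $w$ on an interval $[0,T]$, let
$\mathcal Z(w)$ be the space of initial values of those solutions of the
differential equation that satisfy the constraint in the interior of each
piece. The intersection of all these spaces is annihilated by every
$\Phi(w)$. It is mapped into itself by $\exp(t\mathcal A(w))$ for $t>0$,
and hence by $\mathcal A(w)$. By hypothesis it is zero.

Among the piecewise constant curves whose first value is $w_0$, choose one
for which $\mathcal Z(w)$ has the least dimension. Suppose that
$\mathcal Z(w)$ contains some $y(0)\neq0$. Then $y(T)\neq0$, so
$y(T)\notin\mathcal Z(w')$ for some $w'$. Following $w$ by $w'$ gives a
smaller space, which is impossible. Thus $\mathcal Z(w)=0$. There are
therefore finitely many times $t_i$, interior to the pieces, such that the
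maps $y(0)\mapsto\Phi(w(t_i))y(t_i)$ have no common kernel.

The Bernstein polynomials of $w$ on $[0,T]$ start at $w_0$, stay in the
convex hull of the values of $w$, and converge to $w$ at its points of
continuity. By Gronwall's inequality the corresponding fundamental matrices
converge uniformly. So the property of the times $t_i$ holds also for some
polynomial curve. Along this curve $\Phi(w(t))y(t)$ is analytic on $[0,T]$.
Its $i$th derivative at $0$ is $\Phi_i(0)y(0)$, where $\Phi_0=\Phi$ and
$\Phi_{i+1}=\dot\Phi_i+\Phi_i\mathcal A$. Hence
$\Phi_0(0),\dots,\Phi_j(0)$ have no common kernel for all large $j$.

For fixed $w_0$, the entries of these matrices are polynomials in
$\dot w(0),\dots,w^{(j)}(0)$. So the matrices have no common kernel for a
dense set of values of these derivatives. For such values, every formal
solution of \eqref{control} has $y(0)=0$ and is therefore zero.
\end{proof}

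\begin{thebibliography}{99}

\bibitem{ACR} A. Aggarwal, S. Chakrabarti and M. Raman,
\emph{Monopoles, clarified}, arXiv:2504.16673.

\bibitem{AT} I. Anderson and G. Thompson,
\emph{The inverse problem of the calculus of variations for ordinary
differential equations}, Mem. Amer. Math. Soc. \textbf{98} (1992), no. 473.

\bibitem{Bi} M. Biesecker,
\emph{The inverse problem of the calculus of variations for systems of
second-order partial differential equations in the plane},
arXiv preprint (2009).

\bibitem{Di} P. A. M. Dirac, \emph{The theory of magnetic poles},
Phys. Rev. \textbf{74} (1948), 817--830.

\bibitem{HM} J. M. Heninger and P. J. Morrison,
\emph{Hamiltonian nature of monopole dynamics},
Phys. Lett. A \textbf{384} (2020), 126101; arXiv:1808.08689.

\bibitem{KLS} P. O. Kazinski, S. L. Lyakhovich and A. A. Sharapov,
\emph{Lagrange structure and quantization},
J. High Energy Phys. \textbf{07} (2005), 076.

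\bibitem{KKV} P. Kersten, I. Krasil'shchik and A. Verbovetsky,
\emph{Hamiltonian operators and $\ell^*$-coverings},
J. Geom. Phys. \textbf{50} (2004), 273--302.

\bibitem{KM} B. Kruglikov and V. S. Matveev,
\emph{The geodesic flow of a generic metric does not admit nontrivial
integrals polynomial in momenta}, Nonlinearity \textbf{29} (2016),
1755--1768.

\bibitem{KS} V. G. Kupriyanov and R. J. Szabo,
\emph{Symplectic realization of electric charge in fields of monopole
distributions}, Phys. Rev. D \textbf{98} (2018), 045005.

\bibitem{LSW} M. Lainz, C. Sard\'on and A. Weinstein,
\emph{Plasma in monopole background is not twisted Poisson},
arXiv:1908.03986.

\bibitem{LH} A. Lifschitz and E. Hameiri,
\emph{Local stability conditions in fluid dynamics},
Phys. Fluids A \textbf{3} (1991), 2644--2651.

\bibitem{Mo} P. J. Morrison, \emph{A general theory for gauge-free lifting},
Phys. Plasmas \textbf{20} (2013), 012104.

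\bibitem{Pe} R. E. Peierls,
\emph{The commutation laws of relativistic field theory},
Proc. Roy. Soc. London A \textbf{214} (1952), 143--157.

\bibitem{Roh} F. Rohrlich, \emph{Classical theory of magnetic monopoles},
Phys. Rev. \textbf{150} (1966), 1104--1111.

\bibitem{Ros} D. Rosenbaum,
\emph{Proof of the impossibility of a classical action principle for
magnetic monopoles and charges without subsidiary conditions},
Phys. Rev. \textbf{147} (1966), 891--895.

\bibitem{Sh} A. A. Sharapov,
\emph{Peierls brackets in non-Lagrangian field theory}, arXiv:1408.2329.

\bibitem{Su} H. J. Sussmann,
\emph{Single-input observability of continuous-time systems},
Math. Systems Theory \textbf{12} (1979), 371--393.

\bibitem{WY} T. T. Wu and C. N. Yang,
\emph{Dirac's monopole without strings: classical Lagrangian theory},
Phys. Rev. D \textbf{14} (1976), 437--445.

\bibitem{Zw} D. Zwanziger,
\emph{Local-Lagrangian quantum field theory of electric and magnetic
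charges}, Phys. Rev. D \textbf{3} (1971), 880--891.

\end{thebibliography}
\end{document}
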